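# Resummed chiral expansion for pion parton distributions at small $x$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum the terms of the chiral expansion of pion parton distributions (PDFs) and generalized parton distributions (GPDs) that are most singular at $x\to0$. The sum is obtained for the physical number of pions and includes all subleading logarithms. For $x\sim a=m_\pi^2/(4\pi F_\pi)^2$ it equals a dispersion integral over total $\pi\pi$ cross sections in the chiral limit. The derivation assumes the expansion by regions and Regge bounds, and on the two-pion cut it is confirmed by an exact unitarity relation. The result also corrects the existing leading-logarithm resummations: the scale in $x$ is $a$ rather than $a\ln(1/a)$, and the resummed function has calculable power tails instead of compact support.

## 1 Introduction

Chiral perturbation theory ($\chi$PT) describes how parton distributions depend on the pion mass $m$ and on a small momentum transfer [1,2]. For the pion there is an isovector distribution $q_1(x)=q(x)$, even in $x$, and a singlet distribution $q_0(x)=Q(x)$, odd in $x$. We denote the chiral limit by a circle and use the notation

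$$
\Lambda=4\pi F,\quad a=\frac{m^2}{\Lambda^2},\quad L=\ln\frac1a,\quad \langle x^{n-1}\rangle=\int_{-1}^1dx\,x^{n-1}\mathring q_I(x),\quad \int_{-1}^1dx\,q(x)=1 .
$$

Here $F$ is the pion decay constant. Further definitions are collected in the Appendix.

Kivel and Polyakov [3] found that the chiral expansion contains increasingly singular terms,

$$
q_I(x)=q_I^{\rm reg}(x)+\sum_{n\ge1,\ n\equiv I\ ({\rm mod}\ 2)}D_n\,(aL)^n\,\delta^{(n-1)}(x), \tag{1}
$$

and computed them through three loops. For a large number $N$ of pions the isovector series was summed to [3,4]

$$
-\frac2N\,\theta(\epsilon-|x|)\int_{|x|/\epsilon}^1\frac{d\beta}{\beta}\,\mathring q(\beta),\qquad \epsilon=\frac N2\,aL . \tag{2}
$$

Ref. [4] also treats the singlet and the GPDs. A recursion for the leading logarithms of massless $\pi\pi$ scattering was derived in [5], and its large-order behaviour was used in [6] to extend the resummation to $N=3$.

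These results keep only the highest power of $L$ at each order. They leave open whether the remaining terms are small at $x\sim a$, and hence what the distribution in this region is. We shall show that, for $a\to0$ at fixed $x/a>0$,

$$
q(x)-\mathring q(x)=-\frac{m^2}{16\pi^3}\int_0^1d\beta\,\mathring q(\beta)\int_0^\infty\frac{ds\ \sigma_1(s)}{\beta m^2+xs}+O(a^{1-\omega_1}), \tag{3}
$$

$$
Q(x)-\mathring Q(x)-aQ^{(1)}(x)=\frac{m^4}{16\pi^3x}\int_0^1d\beta\,\beta\mathring Q(\beta)\int_0^\infty\frac{ds}{s}\,\frac{\sigma_0(s)}{\beta m^2+xs}+O(a^{2-\omega_0}). \tag{4}
$$

The function $Q^{(1)}$ is independent of $m$, and $\omega_1<1$, $\omega_0<2$ are Regge exponents. The combinations

$$
\sigma_1=\sigma_{\pi^+\pi^-}-\sigma_{\pi^+\pi^+},\qquad \sigma_0=\sigma_{\pi^+\pi^-}+\sigma_{\pi^+\pi^+}+\sigma_{\pi^+\pi^0}
$$

involve total cross sections in the chiral limit. All error estimates hold up to logarithms. Both integral terms depend on $x$ and $m$ only through $x/a$.

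Several ingredients are old. Convolutions with a pion flux, or with the spectral function of a remnant, go back to Sullivan and to the covariant parton model [7]. The two-pion singularity in Regge exchange was studied by Anselm and Gribov [8]. Strikman and Weiss [9] argued qualitatively that high-mass intermediate states resolve the chiral $\delta$-functions, and a similar softening was anticipated in [10]. What we add is that one such convolution, properly subtracted, is the complete non-analytic term at leading power, together with its explicit form and consequences.

Section 2 derives (3) and (4) and compares them with (1). Section 3 treats the GPDs and the unitarity relation. In the Discussion we explain why (2) does not give the shape of the distribution.

## 2 The singular contributions to the pion PDFs to all orders

Put $r=2-I$, and let $T_I(s)$ be the forward $\pi\pi$ amplitude in the chiral limit with isospin $I$ in the $t$-channel. To cover the GPDs as well, we count $x\sim\xi\sim a$ and $t\sim m^2$. Estimates are understood after smearing $x$ over an interval of order $a$. We make two assumptions.

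**(A)** The expansion by regions [11] applies. The matrix element is then a sum of reduced graphs whose lines are pions with $k^2,k_\perp^2=O(m^2)$. Everything else is contracted into vertices, which can be expanded in $m^2$, $t$ and the virtualities of their legs. By chiral counting [12], a pure pion vertex with $l$ legs and largest invariant $s\lesssim\Lambda^2$ is $O(s/F^{l-2})$.

**(B)** Regge bounds hold with some exponent $\omega=\omega_I$ in the interval $r-1<\omega<r$. First, $|T_I(s)|\lesssim|s|^{\omega}$ at large $|s|$. Second, an operator vertex with $l$ legs, whose fastest pion has momentum fraction $y\gtrsim|x|$, is $O\big(F^{2-l}(y/|x|)^{\omega}\big)$. For $y\sim1$ the same bound holds for its Taylor coefficients in $a$ and $t/\Lambda^2$.

The phenomenological values $\omega_1\approx0.5$ and $\omega_0\approx1.1$ lie in the required intervals. We do not need the explicit multi-pion operator vertices, which were left aside in [3].

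**Power counting.** Consider a reduced graph with $E$ internal lines, $V$ pion vertices and the operator vertex $O$. It has $\ell=E-V$ loops. Give each line a label $y_e$ such that

$$
|k_+|\lesssim y_eP_+,\qquad |k_-|\lesssim \frac{m^2}{y_eP_+},
$$

where $P$ is the average target momentum. External lines have label 1. The labels can be chosen so that, for every threshold $y_*$:

1. the lines with $y_e\gtrsim y_*$ form a connected graph containing the target;
2. every connected cluster of lines with $y_e\lesssim y_*$ touches $O$.

Indeed, in light-front ordered perturbation theory all plus momenta are positive. A cluster of fast lines that is not connected to the target cannot carry more plus momentum than its neighbours supply, so its labels can be lowered to theirs. Interchanging plus and minus, the same argument raises the labels of a cluster of slow lines. It fails only if the cluster touches $O$, whose vertex has an additional non-polynomial dependence on $k_+$. For $y_e\ll a$ even this vertex can be expanded in $k_+$, so we may take $a\lesssim y_e\lesssim1$.

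Let $y_v^>$ and $y_v^<$ be the largest and smallest labels at a vertex $v$, and put $y=y_O^>$. Start at the vertex of the incoming pion and add vertices in order of decreasing $y_v^>$. By property 1 this builds a spanning tree $\mathcal T_+$ in which each new vertex is attached by a line with label $y_v^>$. In the same way, property 2 gives a spanning tree $\mathcal T_-$ rooted at $O$, in which each other vertex is attached by a line with label $y_v^<$.

Take the plus components of the lines outside $\mathcal T_+$ and the minus components of the lines outside $\mathcal T_-$ as loop variables. The integration volume is at most

$$
m^{4\ell}\,\frac{\prod_{\mathcal T_-}y_e}{\prod_{\mathcal T_+}y_e}=\frac{m^{4\ell}}{y}\prod_{v\ne O}\frac{y_v^<}{y_v^>}.
$$

The propagators give $m^{-2E}$. By (A), a pion vertex gives at most $m^2(y_v^>/y_v^<)F^{2-l_v}$, so all ratios of labels cancel. The sum of $l_v-2$ over all vertices, including $O$, equals $2\ell$. With (B), the graph is therefore bounded by

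$$
\frac{a^{\ell}}{y}\left(\frac{y}{|x|}\right)^{\omega},\qquad a\lesssim y\lesssim1 . \tag{5}
$$

The loops counted here are those of the reduced graph. Its vertices contain all orders of $\chi$PT.

For $\ell\ge2$ the bound (5) is at most $a^{\ell-1}+a^{\ell-\omega}=O(a^{r-\omega})$. For $\ell=0$ we get a polynomial of degree $r-1$ in $m^2$ and $t$, with a remainder $O(a^{r-\omega})$.

For $\ell=1$, $G$-parity leaves the tadpoles and one further graph $G$, in which two pions connect $O$ to a four-pion vertex carrying both external legs.

- For $I=1$ the tadpoles have $y=1$ and are $O(a^{1-\omega})$.
- For $I=0$ the tadpoles, together with the tree-level part of the vertex in $G$, make up the ordinary one-loop correction. Its only non-analytic term is of order $aL$ times a function of $x/\xi$ and $t/m^2$ [2], which is negligible here. The rest of the vertex starts at order $s^2$, which improves (5) by a factor $a/y$.

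In both channels the remaining part of $G$ is of size $(a/y)^r(y/|x|)^\omega$. Since $\omega<r$, it is dominated by $y\sim a$, and the upper limit on $y$ can be removed at a cost $O(a^{r-\omega})$. At $y\sim a$ the loop momentum satisfies $k\cdot P\sim\Lambda^2$. We may then evaluate both vertices on shell with $m=t=P^2=0$, making an error $O(a)$.

**The leading graph.** In the forward limit we are left with

$$
G=\int dy\;g_I(y;m^2)\,V_I(y),\qquad V_I(y)=y\int_{-1}^1d\beta\;\mathring q_I(\beta)\,\delta(x-\beta y),
$$

$$
g_I(y;m^2)=-\frac i2\int\frac{d^4k}{(2\pi)^4}\;\delta\!\left(y-\frac{k_+}{P_+}\right)\frac{T_I(-2k\cdot P)}{(k^2-m^2+i0)^2}. \tag{6}
$$

Take the Fourier transform in $y$ and use

$$
(k^2-m^2+i0)^{-2}=-\int_0^\infty d\rho\,\rho\,e^{i\rho(k^2-m^2)} .
$$

The $k_\perp$ integral gives $\pi/(i\rho)$. The $k_+$ integral gives $2\pi\delta(2\rho k_-+\lambda/P_+)$, which sets $-2k\cdot P=\lambda/\rho$. The amplitude is analytic in the cut plane, so we can rotate $\rho=-i\tau$:

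$$
\int dy\,e^{i\lambda y}g_I(y;m^2)=\frac1{32\pi^2}\int_0^\infty\frac{d\tau}{\tau}\;T_I\!\left(\frac{i\lambda}{\tau}\right)\left[e^{-\tau m^2}-\sum_{k=0}^{r-1}\frac{(-\tau m^2)^k}{k!}\right]. \tag{7}
$$

We have removed the first $r$ Taylor terms in $m^2$. They are infrared finite, because $T_I=O(s^r)$ at small $s$, and they are already counted in the $\ell=0$ polynomial. The subtracted integral converges at $\tau\to0$ because $\omega<r$.

Now introduce the contribution of the right-hand cut to the amplitude,

$$
R_I(w)=\frac1\pi\int_0^\infty ds\left(-\frac ws\right)^{r}\frac{{\rm Im}\,T_I(s)}{s+w}. \tag{8}
$$

By (B) and the zero of $T_I$ at $s=0$, the forward dispersion relation has no free constants:

$$
T_I(s)=R_I(-s)+(-1)^IR_I(s). \tag{9}
$$

On the imaginary axis it can be written as

$$
T_I\!\left(\frac{i\lambda}\tau\right)=\frac\tau\pi\int_0^\infty ds\;{\rm Im}\,T_I(s)\int_{-\infty}^\infty dy\,({\rm sgn}\,y)^I\,e^{-\tau s|y|}\left(e^{i\lambda y}-1\right).
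$$

Insert this in (7). After pairing $y$ with $-y$, all integrals converge absolutely. The $\tau$ integral equals $(-m^2/s|y|)^r/(m^2+s|y|)$, and so

$$
\int dy\,g_I(y;m^2)\,\varphi(y)=\frac1{32\pi^2}\int_0^\infty\frac{dy}{y}\,R_I\!\left(\frac{m^2}y\right)\Big\{\varphi(y)-\varphi(0)+(-1)^I\big[\varphi(-y)-\varphi(0)\big]\Big\}. \tag{10}
$$

No undetermined term at $y=0$ remains. Taking $\varphi=V_I$ gives the resummed contribution for $x>0$:

$$
\boxed{\ \Phi_I(x)=\frac1{16\pi^2}\int_0^1\frac{d\beta}{\beta}\;\mathring q_I(\beta)\;R_I\!\left(\frac{\beta m^2}{x}\right)\ } \tag{11}
$$

It vanishes at $m=0$, so the constant term of the $\ell=0$ polynomial is $\mathring q_I$. The optical theorem, ${\rm Im}\,T_I=s\sigma_I$, now turns (11) into (3) and (4). The same derivation applies for any $N$.

**Recovering the $\delta$-functions.** At order $s^n$ the function ${\rm Im}\,T_I$ contains at most $n-2$ powers of $\ln s$. Equation (8) then gives the small-$w$ expansion

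$$
R_I(w)=16\pi^2\sum_{n\ge r}\left(-\frac w{\Lambda^2}\right)^n\left[d_n^I\ln^{n-1}\frac{\Lambda^2}{w}+\text{lower powers of the logarithm}\right].
$$

Hence, for $x\gg a$,

$$
\Phi_I(x)=\sum_{n\ge r}\left(-\frac ax\right)^n\left[d_n^I\,\ln^{n-1}\frac xa\int_0^1d\beta\,\beta^{n-1}\mathring q_I(\beta)+\dots\right]. \tag{12}
$$

Integrate $\Phi_I$ against a fixed smooth function $\varphi(x)$. A term $a^nL^n$ arises only when the $n$-th term of (12) meets the Taylor term $x^{n-1}\varphi^{(n-1)}(0)/(n-1)!$. This produces

$$
\int_a^1\frac{dx}{x}\,\ln^{n-1}\frac xa=\frac{L^n}{n}.
$$

The two signs of $x$ add for $n\equiv I$ (mod 2) and cancel otherwise. We obtain the series (1) with

$$
D_n=-\frac{d_n^I}{n!}\,\langle x^{n-1}\rangle . \tag{13}
$$

By (9), these $d_n^I$ are fixed by the leading logarithms of the forward amplitude. In terms of the $k$-loop coefficients $A_k,B_k$ of Ref. [5], defined in the Appendix,

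$$
d^1_n=A_{n-1}\quad(n\ \text{odd}),\qquad d^0_n=A_{n-1}+\tfrac N2B_{n-1}\quad(n\ \text{even}).
$$

For $N=3$ one has $A_0=1$, $A_1=B_1=2/3$ and $A_2=25/18$, so

$$
D_1=-1,\qquad D_2=-\frac56\langle x\rangle,\qquad D_3=-\frac{25}{108}\langle x^2\rangle .
$$

The values of $D_1$ and $D_3$ are the one- and three-loop results of [3], as quoted in [4]. At large $N$, $d_n^1=(N/2)^{n-1}$ reproduces every moment of (2).

For the singlet, Refs. [3,4] give $D_2=-\frac53\langle x\rangle$. This agrees with our value if the moment is taken over $0<x<1$, and is twice our value with the normalization stated there. Up to the same factor, the large-$N$ coefficients $d_n^0=(N/2)^{n-1}(n+3)/(n+1)$ reproduce all moments of the singlet profile, Eq. (46) of [4]. Our normalization is confirmed by unitarity in the next section.

**A solvable example.** Take the linear sigma model with scalar mass $M$ and the isovector operator bilinear in the pion field, so that $\mathring q=\frac12[\delta(x-1)+\delta(x+1)]$ at tree level. At one loop, for $0<x<1$ and without expanding in $m$,

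$$
q(x)=\frac{(M^2-m^2)^2}{32\pi^2F^2}\;\frac{x(1-x)}{xM^2+(1-x)^2m^2}.
$$

For $x\sim m^2/M^2$ this differs from its value at $m=0$ by

$$
-\frac{M^2}{2\Lambda^2}\,\frac{m^2}{m^2+xM^2}+O(m^2).
$$

This is precisely (3) with the cross section of the model, $\sigma_1=\pi(M^2/F^2)\,\delta(s-M^2)$.

## 3 Resummation of the singular terms in the pion GPDs

The power counting above already allows $\xi\sim a$ and $t\sim m^2$. In the graph $G$ the two pions now carry momenta $k\pm\Delta/2$, and the operator vertex is

$$
V_I(y)=y\;\mathcal F_I(\beta,\alpha)*\delta(x-\beta y-\alpha\xi),
$$

where $\mathcal F_I$ is the double distribution in the chiral limit. We combine the propagators as

$$
\frac12\int_{-1}^1\frac{d\eta}{\big[(k+\eta\Delta/2)^2-M_\eta^2\big]^2},\qquad M_\eta^2=m^2-\frac t4(1-\eta^2).
$$

Since $\Delta\cdot P=0$, the shift $k\to k-\eta\Delta/2$ leaves the argument of $T_I$ unchanged. It replaces $y$ by $y+\eta\xi$ in $V_I$, and the remaining integral is (6) with mass $M_\eta$. Thus

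$$
H^I(x,\xi,t)=H^I_{\rm pol}+\Phi_I(x,\xi,t)+O(a^{r-\omega}).
$$

Here $H^1_{\rm pol}$ is the GPD at $m=t=0$, while $H^0_{\rm pol}$ also contains terms linear in $m^2$ and $t$. From (10),

$$
\Phi_I(x,\xi,t)=\frac1{64\pi^2}\int_{-1}^1d\eta\int_0^\infty\frac{dy}y\,R_I\!\left(\frac{M_\eta^2}{y}\right)\Big\{V_I(\eta\xi+y)-V_I(\eta\xi)+(-1)^I\big[V_I(\eta\xi-y)-V_I(\eta\xi)\big]\Big\}. \tag{14}
$$

As a check, take $I=1$, $t=0$ and $\xi\gg a$. For $a\ll y\ll\xi$ we have $R_1\simeq-m^2/(yF^2)$, and the braces equal $2yV_1'(\eta\xi)$. The soft-pion theorem [13] gives $V_1(\pm\xi)=\pm\mathring\varphi_\pi(x/\xi)$, where $\mathring\varphi_\pi$ is the pion distribution amplitude. Therefore

$$
\Phi_1\simeq-a\ln\frac\xi a\;\frac{\theta(\xi-|x|)}{\xi}\;\mathring\varphi_\pi\!\left(\frac x\xi\right).
$$

This is the known one-loop term [2,3], with the argument of its logarithm now determined.

At $\xi=0$ we can pass to the impact parameter $b$. The subtraction terms are polynomial in $t$ and drop out for $b\neq0$. Using

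$$
\frac12\int_{-1}^1\frac{d\eta}{\mu^2+\Delta_\perp^2(1-\eta^2)/4}=\frac1\pi\int d^2b\;e^{ib\cdot\Delta_\perp}K_0^2(\mu b),
$$

we find, for $b\gg1/\Lambda$ and $0<x\ll1$,

$$
q_I(x,b)=\frac1{16\pi^4}\int_x^\infty dy\;\mathring q_I\!\left(\frac xy\right)\int_0^\infty ds\;s\,\sigma_I(s)\,K_0^2\!\left(b\sqrt{m^2+ys}\right). \tag{15}
$$

**An exact relation on the two-pion cut.** The discontinuity of (14) at $\xi=0$ can be obtained without assumption (A). The moment

$$
h_n(t)=\int_{-1}^1dx\,x^{n-1}H^I(x,0,t),\qquad n\equiv I\ ({\rm mod}\ 2),
$$

couples only to angular momentum $n$ in the $t$-channel. For $4m^2<t<16m^2$ it obeys Watson's theorem [13]:

$$
{\rm Im}\,h_n(t)=\sqrt{1-4m^2/t}\;f_n^I(t)\,h_n^*(t). \tag{16}
$$

The partial waves are normalized so that the amplitude is $32\pi\sum_l(2l+1)f_l^IP_l$. For sufficiently large $n$ they have the Froissart–Gribov representation [14]

$$
f_n^I(t)=\frac1{8\pi^2(t-4m^2)}\int_{4m^2}^\infty ds\;\mathcal A_I(s,t)\;\mathcal Q_n\!\left(1+\frac{2s}{t-4m^2}\right),
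$$

where $\mathcal A_I$ is the $s$-channel absorptive part at the actual pion mass. The Legendre function of the second kind is itself a moment:

$$
\mathcal Q_n(z)=\int_0^{z-\sqrt{z^2-1}}\frac{y^n\,dy}{\sqrt{1-2zy+y^2}} .
$$

The right-hand side of (16) is therefore a product of two Mellin moments. By the Weierstrass theorem, the moments with large $n$ of one parity determine a distribution on $0<x\le1$. It follows that

$$
{\rm Im}\,H^I(x,0,t)=\frac1{8\pi^2\sqrt t}\int_x^1dy\;H^{I*}\!\left(\frac xy,0,t\right)\int_{4m^2}\frac{ds\;\mathcal A_I(s,t)}{\sqrt{(t-4m^2)(1-y)^2-4ys}} . \tag{17}
$$

The $s$ integral runs over the range where the radicand is positive. This relation involves no chiral expansion and holds for all $x>0$.

Now let $m\to0$ at fixed $x/a$ and $t/m^2$. For $y\gg a$ only low energies enter, where $\mathcal A_I=O(s^2)$. This range contributes $(a/y)^2(y/x)^\omega$ per unit of $\ln y$, so $y\sim a$ dominates. There $1-y\to1$, $\mathcal A_I\to{\rm Im}\,T_I$ and $H^I\to\mathring q_I$, and (17) becomes

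$$
\frac1{8\pi^2\sqrt t}\int_x^\infty dy\;\mathring q_I\!\left(\frac xy\right)\int_0^{(t-4m^2)/4y}\frac{ds\;{\rm Im}\,T_I(s)}{\sqrt{t-4m^2-4ys}} . \tag{18}
$$

On the other hand, ${\rm Im}\,R_I(-s-i0)={\rm Im}\,T_I(s)$. Taking the imaginary part of (14) at $\xi=0$ and changing variables from $\eta$ to $s=-M_\eta^2/y$ gives exactly (18). This confirms the scaling variable and the normalization in both isospin channels.

## 4 Discussion

Equations (11) and (14) sum the most singular terms at finite $N$, with all their logarithms. Outside the region $x\lesssim a$ they leave power tails. For $a\ll x\ll1$, Eq. (11) and the amplitudes in the Appendix give

$$
\Phi_1(x)=-\frac a{2x}+O\!\left(\frac{a^2}{x^2}\right), \tag{19}
$$

$$
\Phi_0(x)=\frac53\,\frac{a^2}{x^2}\int_0^1d\beta\,\beta\,\mathring Q(\beta)\left[\ln\frac x\beta+\frac{\bar l_1+4\bar l_2}{5}+\frac{16}{15}\right]+O\!\left(\frac{a^3}{x^3}\right), \tag{20}
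$$

where $\bar l_{1,2}$ are the Gasser–Leutwyler constants. The coefficient in (19) contains no free parameter. It expresses Adler's sum rule [15], $\int ds\,\sigma_1/s=\pi/F^2$. Integrating (19) over $a<|x|<1$ gives $-aL$. The one-loop term $-aL\,\delta(x)$ thus represents a deficit spread uniformly in $\ln|x|$ over this whole interval.

This explains the failure of the leading-logarithm profile. The function (2) has the correct leading logarithms in its moments, but it is not the limit of the mass correction at $x\sim\epsilon$. At $x=z\epsilon$ with fixed $0<z<1$, it is independent of $a$, whereas by (19) the actual correction vanishes as $-1/(NzL)$.

The reason is visible in (7), which depends on the mass and the light-cone distance only through $a\lambda$. Each $L$ in (1) is part of a logarithm $\ln[1/(a\lambda)]$. At $\lambda\sim1/\epsilon$ this logarithm is of order $\ln L$, not $L$. The compensating powers of $\ln\lambda$ come from the tails (12), which Eq. (1) assigns to $q^{\rm reg}$.

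The behaviour at $x\ll a$ changes as well. If $\mathring q_I\propto x^{-\omega}$ at small $x$, then (11) and (8) give

$$
\frac{\Phi_I(x)}{\mathring q_I(x)}\to\frac{m^{2\omega}}{16\pi^2}\int_0^\infty\frac{dw}{w^{1+\omega}}R_I(w)=-\frac{m^{2\omega}}{16\pi^2\sin\pi\omega}\int_0^\infty ds\,s^{-\omega}\sigma_I(s), \tag{21}
$$

provided the last integral converges. If ${\rm Im}\,T_I\simeq\gamma s^\omega$ with the same exponent, that integral is replaced by $\gamma\ln(a/x)$. The non-integer power $m^{2\omega}$ found in [4] survives, and its coefficient is now determined. The factor $L^\omega$ that accompanies it in [4] is absent.

In the transverse plane, take $m=0$ in (15). Adler's sum rule gives $\int d^2b\,b^2q(x,b)=1/(3\Lambda^2x)$, which is the "chiral inflation" law of [6] in our normalization. The profile, however, is different. For $xb^2\Lambda^2\gg1$ only the lowest-order cross section matters, and

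$$
q_I(x,b)\simeq\frac{32\,d_2^I}{15\pi\,\Lambda^4x^2b^6}\int_0^1d\beta\,\beta\,\mathring q_I(\beta),\qquad d_2^1=\frac13,\quad d_2^0=\frac53 . \tag{22}
$$

The leading-logarithm profile of [6] falls faster than any power in this limit.

Equations (11) and (14) rest on assumptions (A) and (B), which we have not derived from the QCD Lagrangian. Equation (17) needs only unitarity and the usual analyticity properties. The functions $R_I$ at $w\sim\Lambda^2$ contain resonance physics and must be supplied from outside $\chi$PT. We have not estimated the size of the power corrections at the physical pion mass.

## 5 Appendix. Matrix elements and the forward $\pi\pi$ amplitude

The GPDs $H^I(x,\xi,t)$ are the Fourier transforms of the pion matrix elements of the twist-2 quark light-cone operators with isospin $I$, normalized as in [3]. With $n^2=0$ and $k_+=k\cdot n$, the kinematic variables are

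$$
P=\frac{p+p'}2,\qquad\Delta=p'-p,\qquad\xi=-\frac{\Delta_+}{2P_+},\qquad t=\Delta^2,\qquad k^2=2k_+k_--k_\perp^2 .
$$

The forward limit is $H^I(x,0,0)=q_I(x)$. The double distributions are normalized by

$$
\mathring H^I(x,\xi,0)=\mathcal F_I*\delta(x-\beta-\alpha\xi),
$$

where the asterisk denotes integration over $|\beta|+|\alpha|\le1$. For $I=0$ this is twice the function $F^{I=0}$ of [3].

In terms of the standard invariant amplitude $A(s,t,u)=s/F^2+\dots$ of the chiral limit,

$$
T_1(s)=A(s,0,-s)-A(-s,0,s),\qquad T_0(s)=N A(0,s,-s)+A(s,0,-s)+A(-s,0,s).
$$

These combinations result from contracting the flavour indices of the loop in $G$ with an antisymmetric or a unit matrix. They satisfy $T_I(-s)=(-1)^IT_I(s)$. For $N=3$ the optical theorem gives ${\rm Im}\,T_I=s\sigma_I$.

With $S=s/\Lambda^2$, the leading logarithms of $A(s,0,-s)$ are $16\pi^2S\sum_kA_k[S\ln(1/S)]^k$. Those of $A(0,s,-s)$ have the same form with coefficients $B_k$, $k$ odd. At large $N$, $A_k=(N/2)^k$ and $B_k=2(N/2)^{k-1}/(k+2)$ [5].

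For $N=3$ the one-loop amplitude of [16] has the chiral limit

$$
96\pi^2F^4A^{(4)}=3s^2J(s)+t(t-u)J(t)+u(u-t)J(u)+2\left(\bar l_1-\tfrac43\right)s^2+\left(\bar l_2-\tfrac56\right)\left[s^2+(t-u)^2\right].
$$

Here $J(s)=2+\ln[m^2/(-s)]$, and the dependence on $m$ cancels against that of $\bar l_{1,2}$. To this order,

$$
{\rm Im}\,T_1=\frac{s^2}{48\pi F^4},\qquad T_0=\frac{5s^2}{48\pi^2F^4}\left[\ln\frac{s_0}{s}+\ln\frac{s_0}{-s}\right],\qquad\ln\frac{s_0}{m^2}=\frac{\bar l_1+4\bar l_2}5+\frac{16}{15}.
$$

Comparison with (8) and (9) gives

$$
R_1(w)=-\frac w{F^2}+\frac{w^2}{48\pi^2F^4}\left[\ln\frac{\Lambda^2}w+O(1)\right],\qquad R_0(w)=\frac{5w^2}{48\pi^2F^4}\ln\frac{s_0}w+O(w^3).
$$

These expansions yield (19), (20) and the constants $d_2^I$ in (22).
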